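\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\OO}{\mathcal O}

\begin{document}

\begin{center}
\Large \textbf{A Noetherian Counterexample to\\ Danilov's Localization Question}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $R$ be a normal Noetherian domain for which the map
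$\Cl(R)\to\Cl(R[[t]])$ is bijective. Danilov asked in 1970 whether the
localizations of $R$ have the same property. We show that they need not.
We construct a three-dimensional Cohen--Macaulay local ring $R$ of
characteristic two and a prime ideal $P$ such that $R[[t]]$ is a unique
factorization domain and $R_P[[t]]$ is not. In addition, the strict
henselization of $R_P$ is a unique factorization domain.
\end{abstract}

\section{\textsc{Introduction}}

If $R$ is a normal Noetherian domain, then extension of divisorial ideals
gives an injection $\Cl(R)\to\Cl(R[[t]])$ of divisor class groups. When
this map is onto, $R$ is said to have a discrete divisor class group. A
unique factorization domain (UFD) $R$ therefore has a discrete divisor
class group exactly when $R[[t]]$ is a UFD. Samuel \cite{Sam} showed that
this holds for regular UFDs and can fail for singular ones.

Since normality and unique factorization both pass to localizations, it
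is natural to expect the same of this property. The difficulty is that
$R_P[[t]]$ is usually much larger than a localization of $R[[t]]$, because
the coefficients of a power series need not have a common denominator.
Danilov \cite{D2} asked whether the property localizes, and he proved that
it does for excellent rings containing $\mathbb Q$. Lipman
\cite[footnote 2]{L2} recorded the question as open. In the other
direction, he showed that $R$ has a discrete divisor class group once its
localizations of depth two do. Recently Paran \cite{Par} gave positive
answers for certain UFDs, including those of dimension at most three
containing $\mathbb Q$, and noted that the question for normal Noetherian
domains is still open. The neighboring question of Bayart, whether
$R[[t,u]]$ is a UFD whenever $R[[t]]$ is, was answered affirmatively for
Noetherian rings in \cite{Tran}.

In Section \ref{main}, we answer Danilov's question in the negative.
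Specifically, we show that there exist a local ring $R$ and a prime ideal
$P$ of height two for which the following conditions hold.
\begin{enumerate}
\item $R$ is a Cohen--Macaulay UFD of dimension three.
\item $R_Q$ is regular for every nonmaximal prime ideal $Q\neq P$.
\item $R[[t]]$ is a UFD.
\item $R_P[[t]]$ is not a UFD.
\end{enumerate}
No normal local domain of smaller dimension can be a counterexample, since
its localizations at nonmaximal primes are regular. Our ring has
characteristic two and is not excellent. We do not decide the question for
rings containing $\mathbb Q$.

In Section \ref{two}, we look more closely at $R_P$. We show that its
strict henselization is a UFD, and that it satisfies a condition on
parameter ideals which is stated in \cite[Proposition 2.1]{Par} to imply
that $R_P[[t]]$ is a UFD. That implication is therefore incorrect without
a hypothesis on the completion, and so is the localization theorem for
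$(S_3)$ UFDs deduced from it in \cite[Corollary 2.3]{Par}. We explain the
discrepancy there. None of our theorems depends on a result of \cite{Par}.

Our construction is based on the method Charters and Loepp \cite{CL} use
to prescribe generic formal fibers, which builds on work of Heitmann
\cite{H1,H2}. They obtain a subring of a complete local ring by adjoining
one element at a time. Each new element either represents a given coset or
solves a given linear equation, and before it is adjoined it is perturbed
so as to be transcendental modulo the primes that are to be hidden. We use
the same two perturbations, with indeterminates as the perturbing
parameters. This makes the subring regular outside a given closed set,
while preserving the whole completion along that set.

We apply this to a hypersurface over a nonexcellent discrete valuation
ring $B$, of the kind that appears in the examples of Nagata \cite{Nag}
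and Nishimura \cite{Nis}. The completion of $R_P$ will be singular along a
formal curve $y=\gamma(x)$, and this curve produces a nontrivial divisor
class on $R_P[[t]]$. A nontrivial class on $R[[t]]$ would have to come
from the same curve, since the construction has removed all other
singularities in codimension two. But the denominators of $\gamma$ will
grow too fast for that to be possible.

All rings are commutative with unity, and local rings are Noetherian. We
write $N^*$ for the dual of a module $N$, and $D(a)$ for the set of primes
not containing $a$. We will often use that a normal Noetherian domain is a
UFD if and only if all of its finitely generated reflexive modules of rank
one are free.

\section{\textsc{The Construction}} \label{construction}

We start with a well-known flatness criterion. It will be used to show
that the ring we build is Noetherian, as in the constructions of
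\cite{HRW}.

\begin{prop} \label{flat}
Let $A\to A'$ be a ring homomorphism and let $u\in A$ be a nonzerodivisor
on both $A$ and $A'$. If $A/uA\to A'/uA'$ and $A[1/u]\to A'[1/u]$ are
flat, then $A\to A'$ is flat.
\end{prop}

\begin{proof}
If $uN=0$, then $\Tor_i^A(N,A')=\Tor_i^{A/uA}(N,A'/uA')=0$ for $i>0$.
Taking extensions and direct limits, we get the same vanishing for all
$u$-power torsion modules. It also holds for $A[1/u]$-modules. Now let $N$
be any $A$-module. The map $N\to N[1/u]$ has $u$-power torsion kernel and
cokernel, so the two resulting long exact sequences give
$\Tor_1^A(N,A')=0$.
\end{proof}

Let $(S,\n)$ be a local ring containing a field, let $k$ be its prime
field, and let $x,y\in\n$ be a regular sequence. For indeterminates
$\lambda_1,\lambda_2,\ldots$, put
\[
S_m=S[\lambda_1,\ldots,\lambda_m]_{\n S[\lambda_1,\ldots,\lambda_m]},
\qquad S_\infty=\bigcup_m S_m .
\]
The maps $S_m\to S_{m+1}$ are faithfully flat, and $S_\infty$ is a local
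ring that is flat over each $S_m$
\cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. The sequence $x,y$ is regular in
all of these rings, so $S_m=S_m[1/x]\cap S_m[1/y]$. Here and below,
intersections are taken in $S_\infty[1/xy]$. The local criterion for
flatness \cite[Theorem 22.3]{Mat} shows that $x$ and $y$ are algebraically
independent over $k$ and that $S$ is flat over $k[x,y]$.

\begin{defin}
A subring $A$ of $S_\infty$ containing $k[x,y]$ is a \emph{generic
subring} if it lies in some $S_m$ and the following conditions hold.
\begin{enumerate}
\item $A[1/x]$ and $A[1/y]$ are polynomial rings in finitely many
variables over $k[x,x^{-1},y]$ and $k[x,y,y^{-1}]$, respectively.
\item $S_m[1/x]$ is flat over $A[1/x]$, and $S_m[1/y]$ is flat over
$A[1/y]$.
\item $A=A[1/x]\cap A[1/y]$.
\end{enumerate}
\end{defin}

Generic subrings play the role of the $SCA$-subrings of \cite{CL}. They
are countable domains, and $k[x,y]$ is one of them. Note that $m$ can
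always be increased. Note also that if a subring $A$ of $S_m$ satisfies
the first two conditions, then $A^\sharp=A[1/x]\cap A[1/y]$ is a generic
subring. Indeed, $A\subseteq A^\sharp\subseteq S_m$, and the two rings
agree after inverting either $x$ or $y$.

The next observation lets us keep the first two conditions when we adjoin
an element.

\begin{lem} \label{adjoin}
Let $E\subseteq E'$ be a flat extension of rings, let $\lambda$ be an
indeterminate, and let $w=\alpha+\beta\lambda$ where $\alpha\in E'$ and
$\beta$ is a unit of $E'$. Then $E[w]$ is a polynomial ring over $E$, and
$E'[\lambda]$ is flat over $E[w]$.
\end{lem}

\begin{proof}
The ring $E'[\lambda]$ is the polynomial ring
$E'[w]=E'\otimes_E E[w]$.
\end{proof}

We want our final ring to map onto $S_\infty/(x,y)S_\infty$. Lemma
\ref{onto} takes care of one coset, and corresponds to
\cite[Lemma 2.5]{CL}.

\begin{lem} \label{onto}
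Let $A$ be a generic subring and let $s\in S_\infty$. Then there is a
generic subring $A'\supseteq A$ that meets $s+(x,y)S_\infty$. Moreover,
$A'[1/x]$ and $A'[1/y]$ are polynomial rings over $A[1/x]$ and $A[1/y]$.
\end{lem}

\begin{proof}
Increase $m$ so that $s\in S_m$, and put
$w=s+x\lambda_{m+1}+y\lambda_{m+2}$. Apply Lemma \ref{adjoin} to the
extension $A[1/x]\subseteq S_m[1/x][\lambda_{m+2}]$ with
$\lambda=\lambda_{m+1}$, and to the extension
$A[1/y]\subseteq S_m[1/y][\lambda_{m+1}]$ with $\lambda=\lambda_{m+2}$.
The ring $S_{m+2}$ is a localization of
$S_m[\lambda_{m+1},\lambda_{m+2}]$ at a set of nonzerodivisors. Hence
$A[w]\subseteq S_{m+2}$ satisfies the first two conditions of the
definition, and $A'=A[w]^\sharp$ is the required ring.
\end{proof}

We also need the kernel of this surjection to be generated by $x$ and
$y$. For this we perturb a linear relation by a Koszul relation, as in
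\cite[Lemma 2.6]{CL}.

\begin{lem} \label{into}
Let $A$ be a generic subring and let $g\in A\cap(x,y)S_\infty$. Then there
is a generic subring $A'\supseteq A$ with $g\in(x,y)A'$. Moreover,
$A'[1/x]$ and $A'[1/y]$ are polynomial rings over $A[1/x]$ and $A[1/y]$.
\end{lem}

\begin{proof}
Increase $m$ so that $g=xs_1+ys_2$ with $s_1,s_2\in S_m$, and put
\[
w_1=s_1+y\lambda_{m+1},\qquad w_2=s_2-x\lambda_{m+1}.
\]
Then $g=xw_1+yw_2$, and so
\[
A[w_1,w_2][1/x]=A[1/x][w_2],\qquad A[w_1,w_2][1/y]=A[1/y][w_1].
\]
By Lemma \ref{adjoin}, the ring $A[w_1,w_2]\subseteq S_{m+1}$ satisfies
the first two conditions of the definition. We take
$A'=A[w_1,w_2]^\sharp$.
\end{proof}

We now put the two steps together. The result is a relative form of
Heitmann's construction of isolated singularities \cite{H2}. It is
important for us that it preserves the $(x,y)$-adic completion, and not
only the completion at the maximal ideal.

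\begin{thm} \label{build}
Let $S$ be a local ring containing a field, and let $x,y$ be a regular
sequence in its maximal ideal such that $S/(x,y)S$ is countable. Then
$S_\infty$ has a local subring $R$, containing $x$ and $y$, such that
\begin{enumerate}
\item $R\to S_\infty$ is faithfully flat, and
$R/(x,y)^nR\cong S_\infty/(x,y)^nS_\infty$ for all $n$,
\item $R_Q$ is regular for every prime ideal $Q$ not containing $(x,y)$,
\item $R$ is a UFD.
\end{enumerate}
\end{thm}

\begin{proof}
Starting with $A_0=k[x,y]$, we form a chain
$A_0\subseteq A_1\subseteq\cdots$ of generic subrings by applying Lemma
\ref{onto} or Lemma \ref{into} at each step. The ring
$S_\infty/(x,y)S_\infty$ and the rings $A_j$ are countable. So, by a
diagonal enumeration, we can arrange that every coset of $(x,y)S_\infty$
and every element of every $A_j\cap(x,y)S_\infty$ is treated at some step.
Let $A=\bigcup_jA_j$, and let $R$ be the localization of $A$ at
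$A\cap\n S_\infty$. Then $R$ is a domain contained in $S_\infty$, and
\[
R/(x,y)R\cong A/(x,y)A\cong S_\infty/(x,y)S_\infty .
\]
The rings $A[1/x]$ and $A[1/y]$ are polynomial rings in countably many
variables over $k[x,x^{-1},y]$ and $k[x,y,y^{-1}]$. The maps
$R[1/x]\to S_\infty[1/x]$ and $R[1/y]\to S_\infty[1/y]$ are flat, since
the corresponding maps are flat for every $A_j$.

If $yg=xh$ with $g,h\in A$, then $g/x=h/y$ lies in
$A[1/x]\cap A[1/y]=A$. Thus $x,y$ is a regular sequence on $A$, and hence
on $R$. Proposition \ref{flat} with $u=y$ shows that
$R/xR\to S_\infty/xS_\infty$ is flat. A second application, with $u=x$,
shows that $R\to S_\infty$ is flat. This map is local, so it is faithfully
flat, and it follows that $R$ is Noetherian. A flat map that is an
isomorphism modulo $(x,y)$ is an isomorphism modulo each power of $(x,y)$.
This proves the first condition.

Suppose $Q$ does not contain $(x,y)$. Then $R_Q$ is the localization of a
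polynomial ring $k[X_1,X_2,\ldots]$ at a prime ideal $Q'$. Its maximal
ideal is finitely generated, so it is generated by
$Q'\cap k[X_1,\ldots,X_n]$ for some $n$. Hence $R_Q$ is a flat local
extension of a regular local ring, and the closed fiber is a field. It is
therefore regular \cite[Theorem 23.7]{Mat}.

Finally, $R/xR$ embeds in $R[1/y]/xR[1/y]$, which is a localization of the
domain $A[1/y]/xA[1/y]$. So $x$ is a prime element of $R$. The ring
$R[1/x]$ is a localization of a polynomial ring over $k$, and so it is a
UFD. By Nagata's criterion \cite[Theorem 20.2]{Mat}, $R$ is a UFD.
\end{proof}

It remains to choose $S$. Let $\theta\in\pi\mathbb F_2[[\pi]]$ be
transcendental over $\mathbb F_2(\pi)$, and put
\[
c=\theta^2,\qquad K_0=\mathbb F_2(\pi,c),\qquad
B_0=K_0\cap\mathbb F_2[[\pi]].
\]
Then $B_0$ is a countable discrete valuation ring with uniformizer $\pi$,
and $c$ is not a square in $K_0$. For $i\geq1$, let $n_i=i^3$ and choose
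$c_i\in\mathbb F_2[\pi]$ with $c_i\equiv\theta$ modulo $\pi^{n_i}$. The
element $b_i=(c+c_i^2)/\pi^{2n_i}$ lies in $B_0$. We define
\[
f=z^2+cy^2+\sum_{i\geq1}b_ix^{2i},\qquad S=B_0[[x,y]][z]/(f).
\]
The ring $S$ is free of rank two over $B_0[[x,y]]$, and
$S/(x,y)S=B_0[z]/(z^2)$. So $S$ is local and Theorem \ref{build} applies.
\emph{For the rest of the paper, $(R,\m)$ denotes the resulting ring.}
Observe that $S$ itself has unwanted singularities, for instance at the
prime $(\pi,x,z)$. The theorem removes all of those that lie outside
$V(x,y)$.

Let $B$ be the localization of $B_0[\lambda_1,\lambda_2,\ldots]$ at the
prime ideal generated by $\pi$. It is a discrete valuation ring with
fraction field $K=K_0(\lambda_1,\lambda_2,\ldots)$, and $c$ is not a
square in $K$. In $K[[x]][y,z]$, define
\[
\gamma=\sum_{i\geq1}\frac{x^i}{\pi^{n_i}},\qquad
Y=y+\gamma,\qquad
Z=z+\sum_{i\geq1}\frac{c_ix^i}{\pi^{n_i}} .
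\]
Since the characteristic is two, we have
\begin{equation} \label{fYZ}
f=Z^2+cY^2 .
\end{equation}

\begin{lem} \label{ring}
The ring $R$ is a Cohen--Macaulay UFD of dimension three. The ideal
$P=\sqrt{(x,y)R}$ is a prime of height two, and $P$ and $\m$ are the only
primes containing $(x,y)$. The $(x,y)$-adic completion of $R$ and the
completion of $R_P$ are, respectively,
\[
T=B[[x,y]][z]/(f)\qquad\text{and}\qquad C=K[[x,Y]][Z]/(Z^2+cY^2).
\]
\end{lem}

\begin{proof}
The ring $\Lambda=S/(x,y)^nS$ is a finite local $B_0$-algebra with residue
field $\mathbb F_2$. So $\Lambda\otimes_{B_0}B$ is local, and it is the
localization of $\Lambda[\lambda_1,\lambda_2,\ldots]$ at the extension of
the maximal ideal of $\Lambda$. That is, it equals
$S_\infty/(x,y)^nS_\infty$. Theorem \ref{build} now gives compatible
isomorphisms
\[
R/(x,y)^nR\cong B[[x,y]][z]/\bigl((x,y)^n,f\bigr),
\]
and this identifies $T$. In particular, $R/(x,y)R\cong B[z]/(z^2)$ is
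Cohen--Macaulay of dimension one and has exactly two primes. As $x,y$ is a
regular sequence, the first two assertions follow. Localizing
$R/(x,y)^nR$ at $P$ amounts to tensoring with $K$ over $B$. Hence the
completion of $R_P$ is $K[[x,y]][z]/(f)$, which is $C$ by \eqref{fYZ}.
\end{proof}

\section{\textsc{The Main Theorem and Corollaries}} \label{main}

We first study the ring $C$. In Lemma \ref{pic} and Proposition
\ref{notufd}, $K$ may be any field of characteristic two in which $c$ is
not a square. Let $L=K(\theta)$ with $\theta^2=c$, and let
$\tilde C=L[[x,Y]]$. Sending $Z$ to $\theta Y$ identifies $C$ with a
subring of $\tilde C$, and we have
\[
C=K[[x]]+Y\tilde C,\qquad C[[t]]=K[[x,t]]+Y\tilde C[[t]].
\]
Thus $C[[t]]$ is a domain, $\tilde C[[t]]$ is finite over it, and the two
rings agree after inverting $Y$. In particular, $C[[t]][1/Y]$ is regular.

\begin{lem} \label{pic}
Let $N$ be a finitely generated reflexive module over $C$ or over
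$C[[t]]$. If $N$ is locally free of rank one on $V=D(x)\cup D(Y)$, then
$N$ is free.
\end{lem}

\begin{proof}
We treat $C[[t]]$; for $C$, omit $t$ throughout. The sequence $x,Y$ is
regular on $C[[t]]$, and hence on the reflexive module $N$. So each of
these is the module of sections of its sheaf over $V$, and it suffices to
show that $\Pic V=0$.

The square of every element of $\tilde C[[t]]$ lies in $C[[t]]$, so the
two rings have homeomorphic spectra. Let $\tilde V$ be the open set
corresponding to $V$. Dividing by the common ideal $Y\tilde C[[t]]$ gives
closed subschemes
\[
\Gamma=\Spec K[[x,t]][1/x]\subseteq V,\qquad
\tilde\Gamma=\Spec L[[x,t]][1/x]\subseteq\tilde V .
\]
A comparison of stalks gives an exact sequence of sheaves
\[
1\longrightarrow\OO_V^\times\longrightarrow\OO_{\tilde V}^\times
\longrightarrow\OO_{\tilde\Gamma}^\times/\OO_\Gamma^\times
\longrightarrow1 .
\]
Because $\Pic\Gamma=0$, each global section of the last sheaf is
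represented by a unit of $L[[x,t]][1/x]$. Such a unit is a power of $x$
times a unit of $L[[x,t]]$. The first factor is a unit on $\Gamma$, and
the second is a unit of $\tilde C[[t]]$. So the sequence is exact on
global sections, and $\Pic V$ embeds in $\Pic\tilde V$. This last group is
zero since $\tilde C[[t]]$ is a regular local ring.
\end{proof}

To show that $R_P[[t]]$ is not a UFD, we will write down a module over
$C[[t]]$ and descend it. The next two statements follow the ideas of
\cite[Lemma 3.2 and Proposition 3.4]{Par}, where the rings are assumed to
contain $\mathbb Q$. We give direct proofs.

\begin{lem} \label{descent}
Let $(A,\m_A)$ be a local ring with completion $\hat A$. Let $N$ be a
finitely generated $\hat A[[t]]$-module such that $t$ is a nonzerodivisor
on $N$ and $N/tN\cong\m_A\hat A$. Then
$N\cong M\otimes_{A[[t]]}\hat A[[t]]$ for some finitely generated
$A[[t]]$-module $M$.
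\end{lem}

\begin{proof}
Let $F_2\xrightarrow{\psi_0}F_1\xrightarrow{\varphi_0}F_0$ be the
beginning of a minimal free resolution of $\m_A$ over $A$. A minimal free
resolution of $N$ reduces modulo $t$ to one of $\m_A\hat A$. So, after a
change of bases, its first two matrices are $\varphi=\sum\varphi_it^i$ and
$\psi=\sum\psi_it^i$, with the given constant terms. We have
$\varphi\psi=0$, and $N$ is the cokernel of $\varphi$. Consider the
complex
\[
\bigoplus_{i=0}^2\End(F_i)\xrightarrow{\partial_0}
\Hom(F_1,F_0)\oplus\Hom(F_2,F_1)\xrightarrow{\partial_1}\Hom(F_2,F_0),
\]
where
\[
\partial_0(g_0,g_1,g_2)=(g_0\varphi_0-\varphi_0g_1,\ g_1\psi_0-\psi_0g_2),
\qquad
\partial_1(\alpha,\beta)=\alpha\psi_0+\varphi_0\beta .
\]
Let $H$ be its middle homology. At a nonmaximal prime of $A$, the complex
$F_2\to F_1\to F_0$ is homotopy equivalent to a complex concentrated in
degrees $0$ and $2$. Such a complex has no nonzero endomorphism of degree
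$-1$, so $H$ vanishes at that prime. Thus $H$ has finite length, and
$H=H\otimes_A\hat A$. In other words, every cycle over $\hat A$ is the sum
of a cycle over $A$ and a boundary over $\hat A$.

Let $n\geq1$, and suppose that $\varphi_i$ and $\psi_i$ have entries in
$A$ for all $i<n$. The equation $\varphi\psi=0$ gives
\[
\partial_1(\varphi_n,\psi_n)=-\sum_{0<i<n}\varphi_i\psi_{n-i}.
\]
The right side has entries in $A$, so by faithful flatness it is
$\partial_1$ of a pair with entries in $A$. The difference between this
pair and $(\varphi_n,\psi_n)$ is a cycle. Hence there are $g_0,g_1,g_2$
over $\hat A$ such that $(\varphi_n,\psi_n)-\partial_0(g_0,g_1,g_2)$ has
entries in $A$. Replace $\varphi$ and $\psi$ by
\[
(1-t^ng_0)\varphi(1-t^ng_1)^{-1}\quad\text{and}\quad
(1-t^ng_1)\psi(1-t^ng_2)^{-1}.
\]
The coefficients of $t^i$ for $i<n$ are unchanged, and those of $t^n$ now
have entries in $A$. These changes of basis converge $t$-adically. In the
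limit $\varphi$ has entries in $A[[t]]$, and we let $M$ be its cokernel
over $A[[t]]$.
\end{proof}

\begin{prop} \label{notufd}
If $A$ is a local ring with completion $C$, then $A[[t]]$ is not a UFD.
\end{prop}

\begin{proof}
Let $\ell=x+\theta t$, and consider the finitely generated $C[[t]]$-module
\[
N=\ell K[[x,t]]+Y\tilde C[[t]]\subseteq\tilde C[[t]].
\]
Setting $t=0$ maps $N$ onto $xK[[x]]+Y\tilde C$, which is the maximal
ideal of $C$. If $\ell h+Ys$ is in the kernel, then setting $Y=0$ shows
that $t$ divides $h$, and then $t$ divides $s$ as well. So the kernel is
$tN$. By Lemma \ref{descent}, $N\cong M\otimes_{A[[t]]}C[[t]]$ for some
finitely generated $M$. The ring $C[[t]]$ is the completion of $A[[t]]$,
so it is faithfully flat over $A[[t]]$, and $M$ has rank one.

Suppose that $A[[t]]$ is a UFD. Then $M^*$ is free of rank one, and hence
so is $N^*$. We identify $N^*$ with the set of elements $g$ of the
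fraction field satisfying $gN\subseteq C[[t]]$, and we let $g$ be a
generator. The elements $Y$ and $\ell$ of $N$ are relatively prime in the
UFD $\tilde C[[t]]$, so $g\in\tilde C[[t]]$. Since
$\ell^2=x^2+ct^2\in K[[x,t]]$, both $Y$ and $\ell$ also lie in $N^*$. Thus
$g$ divides both of them, and so $g$ is a unit of $\tilde C[[t]]$. Let
$g_0\in L$ be its nonzero constant term. The coefficients of $x$ and $t$
in $g\ell\in C[[t]]$ are $g_0$ and $g_0\theta$, and both must lie in $K$.
This gives $\theta\in K$, a contradiction.
\end{proof}

We return to the field $K$ and the ring $R$ of Section
\ref{construction}. The module in the last proof fails to be free along a
curve on which $Y=0$ and $x\neq0$. The following lemma, which is the heart
of the example, says that no such curve can be cut out by equations from
$R[[t]]$. Its proof is an estimate of Liouville type, and it is the only
place where the growth of the $n_i$ is used.

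\begin{lem} \label{diverge}
Let $I$ be an ideal of $R[[t]]$ such that $I+(t)$ contains a power of
$(x,y)$. If $Y$ is nilpotent in $C[[t]]/IC[[t]]$, then so is $x$.
\end{lem}

\begin{proof}
Put $D=T[[t]]/IT[[t]]$ and $D'=C[[t]]/IC[[t]]$. Both rings are
$t$-adically complete, and $x$ and $y$ are nilpotent in both modulo $t$.
Hence $D/tD$ is a finite $B$-module, and so $D$ is a finite
$B[[t]]$-module. For all $j$ we have
$C/(x,y)^jC=(T/(x,y)^jT)\otimes_BK$. It follows that the natural map
\[
D\otimes_{B[[t]]}K[[t]]\longrightarrow D'
\]
is an isomorphism modulo every power of $t$. Since both sides are
$t$-adically complete, it is an isomorphism.

Choose a power $q$ of $2$ such that $Y^q=0$ in $D'$. Then $y^q=\gamma^q$
in $D'$. For $j\geq2$, define
\[
e_j=\pi^{qn_{j-1}}y^q-\sum_{1\leq i<j}\pi^{q(n_{j-1}-n_i)}x^{qi}\in D .
\]
In $D'$ we have
\begin{equation} \label{tail}
e_j=\sum_{i\geq j}\pi^{q(n_{j-1}-n_i)}x^{qi}
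=\pi^{-q(n_j-n_{j-1})}\,x^{qj}\,(1+xh_j)
\end{equation}
for some $h_j\in K[[x]]$.

Suppose that $x$ is not nilpotent in $D'$. Every prime of $D'$ that
contains $t$ contains $x$, so $x$ is not nilpotent in $D'[1/t]$ either.
Let $F\subseteq K((t))$ be the fraction field of $B[[t]]$. As
\[
D'[1/t]=(D\otimes_{B[[t]]}F)\otimes_FK((t)),
\]
the finite $F$-algebra $D\otimes_{B[[t]]}F$ has a residue field $E$ in
which $x\neq0$. Let $d=[E:F]$ and $E'=E\otimes_FK((t))$. Let $\Nm$ denote
the norm from $E'$ to $K((t))$, that is, the determinant of
multiplication. It extends the norm from $E$ to $F$.

The image of $D$ in $E$ is integral over the normal domain $B[[t]]$.
Therefore $\Nm(e_j)\in B[[t]]$, and $\Nm(x)$ is a nonzero element of
$B[[t]]$. Let $a\in B$ be the lowest nonzero coefficient of $\Nm(x)$. The
image of $D'$ in $E'$ is a free $K[[t]]$-module of rank $d$, and
multiplication by $xh_j$ is nilpotent on it modulo $t$. So
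$\Nm(1+xh_j)\in1+tK[[t]]$. By \eqref{tail}, the lowest nonzero coefficient
of $\Nm(e_j)$ is
\[
\pi^{-dq(n_j-n_{j-1})}\,a^{qj},
\]
and this must lie in $B$. If $v$ is the valuation of $B$, we obtain
\[
d\,(3j^2-3j+1)=d\,(n_j-n_{j-1})\leq j\,v(a)
\]
for all $j\geq2$. This is false for large $j$.
\end{proof}

We can now prove the main theorem. The last step of the proof is the usual
one at primes of depth at least three; compare \cite{L2}.

\begin{thm} \label{mainthm}
There exist a local ring $R$ and a prime ideal $P$ of height two such that
\begin{enumerate}
\item $R$ is a Cohen--Macaulay UFD of dimension three,
\item $R_Q$ is regular for every nonmaximal prime ideal $Q\neq P$,
\item $R[[t]]$ is a UFD,
\item $R_P[[t]]$ is not a UFD.
\end{enumerate}
In particular, $R$ has a discrete divisor class group and $R_P$ does not.
\end{thm}

\begin{proof}
Let $R$ and $P$ be as in Lemma \ref{ring}. That lemma and Theorem
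\ref{build} give the first two conditions, and Proposition \ref{notufd}
gives the fourth.

For the third, note that $R[[t]]$ is a normal local domain. Let $M$ be a
finitely generated reflexive $R[[t]]$-module of rank one. We must show
that $M$ is free. The primes at which $M$ is not free form a closed set
$V(I)$. If $Q$ is a prime of $R$ other than $P$ and $\m$, then
$R[[t]]_{(Q,t)}$ is regular, since its quotient by $t$ is $R_Q$. So $M$ is
free at $(Q,t)$. It follows that $I+(t)$ contains a power of $(x,y)$.

We next show that $M$ is free at $(P,t)$. The completion of
$R[[t]]_{(P,t)}$ is $C[[t]]$. By flatness,
$N=M\otimes_{R[[t]]}C[[t]]$ is reflexive of rank one, and the set of
primes at which it is not free is $V(IC[[t]])$. Since $C[[t]][1/Y]$ is
regular, this set lies in $V(Y)$. By Lemma \ref{diverge}, it also lies in
$V(x)$. So $N$ is free by Lemma \ref{pic}, and $M$ is free at $(P,t)$ by
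faithful flatness.

The $R$-module $M/tM$ is thus free of rank one at every nonmaximal prime.
It is torsion-free, because $M=M^{**}$ shows that it embeds in
$\Hom_{R[[t]]}(M^*,R)$. As $R$ is a UFD, $M/tM$ is isomorphic to an ideal
$J$ that lies in no prime of height one. For a nonmaximal prime $Q$, the
ideal $JR_Q$ is principal, and so it is the unit ideal. Hence $R/J$ has
finite length. Since $R$ has depth three, we get
\begin{align*}
\Hom_{R[[t]]}(M,R)&\cong\Hom_R(J,R)\cong R,\\
\Ext^1_{R[[t]]}(M,R)&\cong\Ext^1_R(J,R)\cong\Ext^2_R(R/J,R)=0 .
\end{align*}
Put $H=\Ext^1_{R[[t]]}(M,R[[t]])$. Applying $\Hom_{R[[t]]}(M,-)$ to the
sequence $0\to R[[t]]\xrightarrow{t}R[[t]]\to R\to0$ gives the exact
sequence
\[
0\longrightarrow M^*\xrightarrow{\ t\ }M^*\longrightarrow R
\longrightarrow H\xrightarrow{\ t\ }H\longrightarrow0 .
\]
By Nakayama's Lemma, $H=0$. Then $M^*/tM^*\cong R$, so $M^*$ is cyclic.
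Being torsion-free, $M^*$ is free, and therefore $M\cong M^{**}$ is free.
\end{proof}

Examples of larger dimension follow at once. Here we use the theorem of
\cite{Tran}: if $A$ is Noetherian and $A[[t]]$ is a UFD, then so is
$A[[t,u]]$.

\begin{cor}
For every $d\geq3$, there exist a Cohen--Macaulay local UFD $R'$ of
dimension $d$ and a prime ideal $P'$ of height two such that $R'[[t]]$ is
a UFD and $R'_{P'}[[t]]$ is not.
\end{cor}

\begin{proof}
Let $R'=R[[u_1,\ldots,u_{d-3}]]$ and $P'=PR'$. By Theorem \ref{mainthm}
and repeated use of \cite{Tran}, both $R'$ and $R'[[t]]$ are UFDs. We have
$R'/P'\cong B[[u_1,\ldots,u_{d-3}]]$; let $K'$ be its fraction field.
Comparing lowest terms in a monomial order shows that $c$ is not a square
in $K'$. As in Lemma \ref{ring}, the completion of $R'_{P'}$ is
\[
K'[[x,y]][z]/(f)=K'[[x,Y]][Z]/(Z^2+cY^2).
\]
Now apply Proposition \ref{notufd} over $K'$.
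\end{proof}

\section{\textsc{The Two-Dimensional Case}} \label{two}

The ring $R_P$ is of some interest in its own right, as it meets two
conditions that have been proposed to guarantee unique factorization of
power series. We write $\overline J$ for the integral closure of an ideal
$J$.

\begin{thm} \label{twothm}
There is a two-dimensional local UFD $A$ such that
\begin{enumerate}
\item the strict henselization of $A$ is a UFD,
\item $\overline{J^2}\subseteq J$ for every ideal $J$ generated by a
system of parameters,
\item $A[[t]]$ is not a UFD.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A=R_P$. The third condition is part of Theorem \ref{mainthm}.

Like $A$, the strict henselization $A^{sh}$ is a normal local domain that
is regular at its nonmaximal primes. Its completion is
$K^s[[x,Y]][Z]/(Z^2+cY^2)$, where $K^s$ is a separable closure of $K$, and
$c$ is not a square in $K^s$. A finitely generated reflexive
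$A^{sh}$-module of rank one is locally free away from the maximal ideal.
Its completion is then free by Lemma \ref{pic}, and so the module itself
is free. This proves the first condition.

For the second, let $J=(a,b)A$ and $g\in\overline{J^2}$. In a
two-dimensional regular local ring, every parameter ideal $J'$ satisfies
$\overline{J'^2}=J'\,\overline{J'}$ \cite[Corollary 5.4]{LT}. Applying
this in $\tilde C$, we may write $g=a\alpha+b\beta$ with
$\alpha,\beta\in\overline{J\tilde C}$. Let a subscript $0$ denote
reduction modulo $Y\tilde C$. The elements $a_0$ and $b_0$ of $K[[x]]$ are
not both zero, and we may assume that $a_0$ divides $b_0$. Then $\beta_0$
is integral over the ideal $a_0L[[x]]$, so $\beta_0=a_0\mu$ for some
$\mu\in L[[x]]$. Replace $(\alpha,\beta)$ by $(\alpha+b\mu,\beta-a\mu)$.
We now have $\beta\in Y\tilde C\subseteq C$, and
\[
\alpha_0=g_0/a_0\in K((x))\cap L[[x]]=K[[x]].
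\]
So $\alpha\in C$ as well, and $g\in JC\cap A=J$.
\end{proof}

Danilov \cite{D1} suggested that geometric factoriality should pass from
$A$ to $A[[t]]$; see also \cite[Section 1]{Par}. If geometric factoriality
means that the strict henselization is a UFD, then Theorem \ref{twothm}
shows that this fails for local rings in general. Our ring is not
excellent, since it is normal and its completion is not. So the theorem
says nothing about complete or excellent rings.

In \cite[Proposition 2.1]{Par} it is stated, with a reference to a
footnote in \cite{L1}, that a two-dimensional local UFD $A$ satisfies the
second condition of Theorem \ref{twothm} if and only if $A[[t]]$ is a UFD.
Our theorem shows that the ``only if'' direction needs a hypothesis on the
completion. The following example shows that this is not peculiar to
characteristic two.

\begin{ex}
\textit{Let $A$ be a local UFD with completion
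$\mathbb Q[[x,y,w]]/(xy)$. Such a ring exists by \cite{H1}. Does $A$
satisfy the last two conditions of Theorem \ref{twothm}?}

It does. The proof of the second condition goes through with $\tilde C$
replaced by the normalization $\mathbb Q[[x,w]]\times\mathbb Q[[y,w]]$,
and with $Y\tilde C$ replaced by the conductor $(x,y)$. The quotient of
the normalization by $\hat A$ is $\mathbb Q[[w]]$, which is
Cohen--Macaulay of dimension one. So \cite[Proposition 3.4]{Par} itself
shows that $A[[t]]$ is not a UFD.
\end{ex}

The condition on parameter ideals involves only finitely many denominators
at a time, and this is why it descends from $R[[t]]$ to the localizations
of height two in \cite[Proposition 2.2]{Par}. The divisor classes it
misses in our examples come from a singular curve of the completion, and
Lemma \ref{diverge} shows that such a curve can be out of reach of
$R[[t]]$. Our way of arranging this depends on the inseparability of
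$Z^2+cY^2$. It would be interesting to know whether Danilov's question has
a positive answer when $2$ is a unit.

\end{document}
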